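\documentclass[11pt,a4paper]{article}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amsfonts}

\parskip\smallskipamount
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\renewcommand{\Pr}{{\bf P}}
\newcommand{\E}{{\bf E}}
\newcommand{\I}{{\bf 1}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\JJ}{{\mathcal J}}
\newcommand{\FF}{{\mathcal F}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\begin{center}
  \Large\textbf{Sojourn times in processor-sharing queues with renewal
    arrivals and heavy-tailed job sizes}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quotation}\small\noindent
  We find the exact tail asymptotics of the stationary sojourn time in
  the $GI/GI/1$ processor-sharing queue.  The job sizes may be
  regularly varying with any index greater than one, lognormal, or
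  Weibull with any shape parameter less than one.  This extends the
  reduced load equivalence to renewal arrivals and, under finite
  variances, shows exactly when it holds in the class considered.  We
  also obtain the asymptotics where the equivalence fails.

  \vskip 0.2cm
  \noindent
  {\it Short title.\/} Sojourn times under processor sharing.
\end{quotation}

\section{Introduction}
\label{sec:introduction}

Processor sharing is the usual model for a resource which serves all
its users at once, such as a time-shared computer or a link carrying
many file transfers.  The sizes of the jobs in these systems are often
heavy-tailed, and one then wishes to know how likely a job is to
suffer a very long delay.

For Poisson arrivals there is a well-known answer, the \emph{reduced
  load equivalence}.  A long sojourn is that of a large job, which is
served at the constant rate left over on average by the other jobs.
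This has been proved for regularly varying and lognormal job sizes,
and for Weibull job sizes with shape parameter less than $1/2$
\cite{ZB,NQ,JM}.  The proofs use explicit formulae for the $M/G/1$
queue which have no counterpart for other arrival processes.  To our
knowledge two problems have remained open.  The first is whether the
equivalence holds for renewal arrivals, where it is known only for
regularly varying job sizes of finite variance \cite{BOZ}.  The
second, open even for Poisson arrivals, is what replaces it when the
Weibull shape parameter is $1/2$ or more.

In this paper we solve both problems by means of a single asymptotic
formula.  The same argument covers discriminatory processor sharing,
in which customers carry different weights.

The method comes from the treatment of convolutions by Foss, Korshunov
and Zachary \cite{FKZ}.  They split each summand at a level which
grows with the argument of the tail.  Insensitivity of the tail then
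disposes of the small parts, and the term with two large parts is
shown to be of lower order.  We apply this splitting to all the jobs
which one customer meets.  The difficulty is to control the jobs which
that customer finds on arrival, and we do so by a comparison with an
infinite-server queue.  These tools are developed in
Section~\ref{sec:basic}.  Section~\ref{sec:long} contains the main
results, Theorems~\ref{thm:main} and \ref{thm:work}, which express the
tail of the sojourn time in terms of the input alone.  In
Section~\ref{sec:rle} we deduce the reduced load equivalence:
Theorem~\ref{thm:irv} removes the assumption of finite variance, and
Theorem~\ref{thm:sqrt} gives a necessary and sufficient condition.
Section~\ref{sec:weibull} treats the remaining Weibull distributions,
for which Theorem~\ref{thm:weibull} gives an explicit formula.

Apart from some classical facts about sums of independent variables
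and regenerative processes, the paper is self-contained.  Closely
related work is discussed next to the corresponding results.

For a survey of the subject, including its connection with the tail of
the queue length, see Borst, N\'u\~nez-Queija and Zwart \cite{BNZ}.
For the background in queueing theory see Asmussen \cite{APQ}.

\section{Basic results}
\label{sec:basic}

Customers are indexed by the integers.  Customer $i$ arrives at time
$T_i$, where $T_0=0$ and the interarrival times $\tau_i=T_i-T_{i-1}$
are positive and i.i.d.\ with finite mean $1/\lambda$.  Each customer
$i\ne0$ has a job size $B_i>0$ and a weight $w_i\in[1,r]$, where
$r\ge1$ is a constant.  The pairs $(B_i,w_i)$ are i.i.d.\ and
independent of the arrival times, and $\rho=\lambda\E B_1<1$.  A
server of unit speed divides its capacity among the customers present
in proportion to their weights.  Almost surely the system empties at
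arbitrarily remote times in the past, so its state is well defined.

Customer $0$ is \emph{tagged}.  It has a fixed weight in $[1,r]$ and a
job size $B>0$, independent of everything else, with distribution $F$
and tail $\ov F(x)=\Pr(B>x)$.  We write $V$ for its sojourn time and
$W_0$ for the work which it finds on arrival.  By the \emph{standard
  queue} we mean the case where $r=1$ and $B_1$ has distribution $F$;
then $V$ is the stationary sojourn time in the $GI/GI/1$
processor-sharing queue.  In a model with several classes, $F$ is the
job size distribution of the class of interest.

Unless otherwise stated, limits are taken as $x\to\infty$, and
``$\sim$'' denotes asymptotic equivalence.  The letters $c$ and $C$
stand for positive constants, which depend only on the model and on
parameters already fixed, and which may change from line to line.
Recall that $F$ is \emph{long-tailed} if $\ov F$ is positive and
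$\ov F(x+1)\sim\ov F(x)$.  Put $Q=-\log\ov F$.  We assume the
following two conditions throughout.

\noindent
(C1) $F$ is long-tailed with finite mean and, for some
$\gamma\in(0,1)$ and $x_0>0$,
\begin{equation}\label{eq:C1}
  Q(y)-Q(x)\le\gamma Q(x)\frac{y-x}{x}+C
  \quad\mbox{ for all }y\ge x\ge x_0.
\end{equation}
(C2) $\E B_1e^{\kappa Q(B_1)}<\infty$ for some $\kappa>r\gamma$.

Condition (C1) is a weak form of the hazard rate conditions used in
\cite{JM,BDK}.  Since a long-tailed $F$ satisfies
$\ov F(b-)\le C\ov F(b)$, we have, for each $s>0$,
\begin{equation}\label{eq:int}
  \int_{(0,z]}\ov F(b)^{-s}F(db)\le C\int_{\ov F(z)}^1t^{-s}\,dt .
\end{equation}
The main examples are as follows.

(a) Let $F$ be long-tailed with finite mean, and let
$\ov F(x)=O(\ov F(2x))$.  Then $Q(y)-Q(x)\le C\log(y/x)+C$ for
$y\ge x\ge1$.  Hence (C1) holds with any $\gamma$, and (C2) holds, for
small enough $\gamma$, whenever $\E B_1^p<\infty$ for some $p>1$.

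(b) Let $F$ have finite mean, and let $xQ'(x)\le\gamma Q(x)$ for large
$x$.  Then $Q(y)\le(y/x)^\gamma Q(x)$ and (C1) holds.  This covers the
lognormal distribution, with any $\gamma$, and the Weibull
distribution $Q(x)=x^\beta$, $\beta<1$, with $\gamma=\beta$.

(c) In the standard queue, (C2) follows from (C1) if $\E B^p<\infty$
for some $p>1/(1-\gamma)$.  Indeed
$ye^{\kappa Q(y)}\le Ce^{(\kappa+1/p)Q(y)}$, and we may use
\eqref{eq:int} with $s=\kappa+1/p<1$.

We need some consequences of the conditions.  Since $F$ has finite
mean, $Q(x)\ge\log x$ for large $x$, and so
$\E B_1^{1+\kappa}<\infty$.  Iterating \eqref{eq:C1} with $y=2x$, and
enlarging $x_0$ if necessary, we obtain
\begin{equation}\label{eq:power}
  Q(y)\le C(y/x)^\delta Q(x)\quad\mbox{ for }y\ge x\ge x_0,
  \qquad\mbox{where }\delta=\log_2(1+\gamma)<1.
\end{equation}
In particular $Q(x)/x\to0$.  Further,
\begin{equation}\label{eq:chord}
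  \frac{Q(b)}{b}\min(y,rb)\le rQ(y)+C
  \quad\mbox{ for all }b\ge x_0,\ y>0.
\end{equation}
This is clear for $y\le x_0$ and for $y\ge b$, while for $x_0<y<b$ it
follows from \eqref{eq:C1}, which gives $Q(b)\le Q(y)b/y+C$.

The level at which we split the jobs is
\[
  h=h(x)=\frac{x}{Q(x)\log^2x}.
\]
We call a quantity \emph{negligible} if it is $O(e^{-cx/h})$ for some
$c>0$; such a quantity is $o(\ov F(x))$.  By \eqref{eq:power},
$h\ge x^c$ for large $x$, and so $\log x\le CQ(h)$.  Also
$Q(x)\le C(Q(x)\log^2x)^\delta Q(h)$.  It follows that $x/h$ is
bounded by a fixed power of $Q(h)$.  Hence, for any
$\kappa'\in[0,\kappa)$,
\begin{equation}\label{eq:rare}
  x\,\E\bigl[e^{\kappa'Q(B_1)};B_1>h\bigr]
  \le\frac xh\,e^{-(\kappa-\kappa')Q(h)}\,\E B_1e^{\kappa Q(B_1)}\to0.
\end{equation}

Let $N$ be the number of arrivals in $(0,x]$, and let
$A(x)=B_1+\dots+B_N$ be the work which they bring.  Put
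$\widehat B_i=B_i\I\{B_i\le h\}$ and
\[
  A_h=\sum_{i=1}^N\widehat B_i,\qquad
  \JJ=\{1\le i\le N:B_i>h\},\qquad
  Y_b=\sum_{i\in\JJ}\min(B_i,rb).
\]
Let $I_b$ be the sum, over the customers found by the tagged customer,
of the minimum of the residual job size and $rb$.  If $V>x$, then the
server is busy throughout $[0,x]$.  In this time the tagged customer
receives less than $B$ units of service, and hence no other customer
receives more than $rB$.  This gives the upper estimate
\begin{equation}\label{eq:upper}
  \Pr(V>x)\le\Pr(B+I_B+A_h+Y_B\ge x).
\end{equation}

For a lower estimate we use, as in \cite{JM,GRZ}, the system in which
the tagged customer never leaves.  In that system let $W(x)$ be the
remaining work of the other customers at time $x$.  The service given
to the tagged customer by time $x$ is $x-W_0-A(x)+W(x)$, which is
independent of $B$.  Therefore
\begin{equation}\label{eq:lower}
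  \Pr(V>x)=\E\ov F\bigl(x-W_0-A(x)+W(x)\bigr)
  \ge\E\ov F\bigl(x-A_h+W(x)\bigr).
\end{equation}

We now give four lemmas which control the terms in these estimates.
The first is the only one in which the arrival process is examined in
detail.  Write $t_0=0$ and $t_i=\tau_1+\dots+\tau_i$.

\begin{lemma}\label{lem:renewal}
  For any $\lambda'>\lambda$ there are constants $s_0>0$ and $C$ with
  the following property.  Let $\psi_0,\psi_1,\dots$ be i.i.d.\
  non-negative, non-increasing random functions on $[0,\infty)$,
  independent of $(t_i)$, and put $f(t)=\E e^{\psi_0(t)}-1$.  If
  $f(0)\le s_0$, then
  \[
    \E\exp\sum_{i\ge0}\psi_i(t_i)
    \le C\exp\Bigl(\lambda'\int_0^\infty f(t)\,dt\Bigr).
  \]
\end{lemma}
\begin{proof}
  Let $D=\sup_{i\ge0}(i-\lambda't_i)$.  The increments
  $1-\lambda'\tau_i$ are bounded above and have negative mean.  So
  $\E e^{s_1(1-\lambda'\tau_1)}\le1$ for some $s_1>0$, and
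  \begin{equation}\label{eq:D}
    \Pr(D>y)\le e^{-s_1y}\quad\mbox{ for all }y\ge0.
  \end{equation}
  At most $\lambda't+D+1$ of the points $t_i$ lie in $[0,t]$.
  Applying this to the level sets of the non-increasing function $f$,
  we obtain
  \[
    \sum_{i\ge0}f(t_i)\le\lambda'\int_0^\infty f(t)\,dt+f(0)(D+1).
  \]
  Given $(t_i)$, the required expectation is
  $\prod(1+f(t_i))\le\exp\sum f(t_i)$.  The result follows with
  $s_0=s_1/2$.
\end{proof}

We shall often use the following special case.  Fix a function
$\varphi\ge0$ with $\E\varphi(B_1)<\infty$, a constant $K>0$ and a
constant $\mu>\lambda\E\varphi(B_1)$.  Then, for all large $x$, all
$0<u\le1/h$ and all $t\ge0$,
\begin{equation}\label{eq:mgf}
  \E\exp\Bigl(u\sum_{i\ge0:\,t_i\le t}\min(\varphi(B_{i+1}),Kh)\Bigr)
  \le Ce^{u\mu t}.
\end{equation}
To see this, put $\chi=\min(\varphi(B_1),Kh)$.  Then
$(e^{u\chi}-1)/u\le h(e^{\chi/h}-1)\le e^K\varphi(B_1)$, and the mean
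of the middle term tends to $\E\varphi(B_1)$ by dominated convergence.
Thus Lemma~\ref{lem:renewal} applies with $\lambda'$ close to
$\lambda$.  Taking $u=1/h$, and $\varphi(y)=1$ or $\varphi(y)=y$, we
find that for any $\lambda'>\lambda$ and $\rho'>\rho$,
\begin{equation}\label{eq:negl}
  \Pr(N>\lambda'x)\mbox{ and }\Pr(A_h>\rho'x)\mbox{ are negligible.}
\end{equation}

Next we look at the busy period which is in progress when the tagged
customer arrives.  Let $M$ be the largest total weight of customers
present during this busy period before time $0$, with $M=0$ if
$W_0=0$.

\begin{lemma}\label{lem:M}
  We have $\Pr(M\ge m)\le Ce^{-cm}$ for all $m\ge0$.
\end{lemma}
\begin{proof}
  For integers $m\ge1$ and $j<0$ put
  \[
    U_j(m)=\sum_{i\le j}w_i\I\{w_i(T_j-T_i)\le mB_i\}.
  \]
  This is the total weight present at time $T_j$ in an infinite-server
  queue with service times $mB_i/w_i$.  Apply Lemma~\ref{lem:renewal}
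  to functions distributed as $sw_1\I\{w_1t\le mB_1\}$.  Here
  $f(0)\le e^{sr}-1$ and
  \[
    \int_0^\infty f(t)\,dt=m\,\E\bigl[(e^{sw_1}-1)B_1/w_1\bigr]
    \le mse^{sr}\E B_1 .
  \]
  Since $\rho<1$, we may choose $\lambda'>\lambda$ and then a small
  $s>0$ so that $\lambda'e^{sr}\E B_1<1$.  Markov's inequality gives
  $\Pr(U_j(m)>m-1)\le Ce^{-cm}$, uniformly in $j$.

  Let customer $-\nu$ be the first in the busy period, with $\nu=0$ if
  $W_0=0$.  Suppose that $m-1<M\le m$.  The value $M$ is attained at
  some time $T_j$ with $-\nu\le j<0$.  Every customer $i$ present at
  that time has been served at rate at least $w_i/m$ ever since its
  arrival.  Hence $U_j(m)\ge M$, and so, for any $n\ge1$,
  \begin{equation}\label{eq:M}
    \Pr(m-1<M\le m)\le\Pr(\nu>n)+Cne^{-cm}.
  \end{equation}

  Fix $\mu\in(\E B_1,1/\lambda)$.  If $\nu>n$, then
  $B_{-1}+\dots+B_{-k}\ge|T_{-k}|$ for some $k>n$.  For this $k$,
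  either $|T_{-k}|\le\mu k$ or $B_{-1}+\dots+B_{-k}\ge\mu k$.  The
  first possibility has probability at most $Ce^{-cn}$, by
  \eqref{eq:D} with $\lambda'<1/\mu$.  For the second, put
  $p=\min(1+\kappa,2)$.  Sample means form a reversed martingale, and
  a sum of $n$ i.i.d.\ centred variables with finite $p$th moment has
  $p$th absolute moment at most $Cn$ \cite{BE}.  So Doob's inequality
  bounds the probability by $Cn^{1-p}$.  It remains to take
  $n=\lceil e^{cm/2}\rceil$ in \eqref{eq:M} and to sum over $m$.
\end{proof}

Fix from now on $\gamma_1\in(\gamma,\kappa/r)$, and put
$\theta_b=\gamma_1Q(b)/b$.  The next lemma takes the place of the
explicit stationary distribution of the $M/G/1$ queue.

\begin{lemma}\label{lem:I}
  There is $b_0$ such that the function
  \[
    \eta(a)=\sup_{b\ge b_0}\E\bigl[e^{\theta_bI_b};I_b\ge a\bigr],
    \qquad a\ge0,
  \]
  is finite and tends to zero as $a\to\infty$.
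\end{lemma}
\begin{proof}
  On the event $\{M\le m\}$ every customer found at time $0$ has been
  served at rate at least $1/m$, so that
  \[
    I_b\le I_{b,m}=\sum_{i<0}\min\bigl((B_i-|T_i|/m)^+,rb\bigr).
  \]
  Put $q=\kappa/(r\gamma_1)>1$, and apply Lemma~\ref{lem:renewal} to
  functions distributed as $q\theta_b\min((B_1-t/m)^+,rb)$.  Then
  $f(0)=\E e^{q\theta_b\min(B_1,rb)}-1$, and $\int f=m\eps_b$, where
  \[
    \eps_b=\E\int_0^{B_1}\bigl(e^{q\theta_b\min(y,rb)}-1\bigr)\,dy .
  \]
  By \eqref{eq:chord}, $e^{q\theta_b\min(y,rb)}\le Ce^{\kappa Q(y)}$,
  and $\theta_b\to0$ as $b\to\infty$.  So (C2) and dominated
  convergence show that $f(0)$ and $\eps_b$ tend to zero.  Thus
  $\E e^{q\theta_bI_{b,m}}\le Ce^{2\lambda\eps_bm}$ for all large $b$
  and all $m$.  Since $I_b\le W_0$, H\"older's inequality gives
  \[
    \E\bigl[e^{\theta_bI_b};I_b\ge a\bigr]
    \le C\sum_{m\ge1}e^{2\lambda\eps_bm/q}\,
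    \Pr(m-1\le M\le m,\ W_0\ge a)^{1-1/q}.
  \]
  By Lemma~\ref{lem:M}, if $b_0$ is large enough then the $m$th term
  is at most $Ce^{-cm}$ for all $b\ge b_0$ and $a\ge0$.  Each term
  tends to zero as $a\to\infty$, uniformly in $b\ge b_0$, and the
  result follows.
\end{proof}

The last lemma bounds $W(x)$ by the workload of an ordinary stable
queue.  Choose an integer $n_0$ such that $v=n_0/(n_0+r)>\rho$, and
put $K=rn_0$.  Define $\varphi(y)=y$ for $y\le y_0$ and
$\varphi(y)=Ky$ for $y>y_0$, where $y_0$ is so large that
$\lambda\E\varphi(B_1)<v$.

\begin{lemma}\label{lem:W}
  For all $x>0$,
  \[
    W(x)\le n_0y_0+KW_0+\sup_{0<t\le x}
    \Bigl(\sum_{i:\,t\le T_i\le x}\varphi(B_i)-v(x-t)\Bigr).
  \]
\end{lemma}
\begin{proof}
  Let $\Phi(t)$ be the remaining work of the untagged customers at
  time $t$, where jobs of original size greater than $y_0$ are counted
  $K$ times.  Then $W\le\Phi$ and $\Phi(0)\le KW_0$, and $\Phi$ jumps
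  by $\varphi(B_i)$ at time $T_i$.  Suppose that $\Phi(t)>n_0y_0$.  If
  at least $n_0$ untagged customers are present, they are together
  served at rate at least $v$.  Otherwise one of them has original
  size greater than $y_0$, and is served at rate at least
  $1/(rn_0)=1/K$.  In both cases $\Phi$ decreases at rate at least
  $v$.  The result follows on considering the last time in $[0,x]$ at
  which $\Phi\le n_0y_0$, or time $0$ if there is none.
\end{proof}

\section{Sojourn times for long-tailed job sizes}
\label{sec:long}

Write $Z=x-A_h$ for the time in $[0,x]$ which is left over by the jobs
of size at most $h$, and put
\[
  g(x)=\E\ov F(Z)=\Pr(B+A_h>x).
\]
Our main result is that this convolution tail is equivalent to the
tail of $V$.  The interarrival times need only have finite mean.

\begin{theorem}\label{thm:main}
  Under conditions {\rm(C1)} and {\rm(C2)}, $\Pr(V>x)\sim g(x)$ as
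  $x\to\infty$.
\end{theorem}

In general $g(x)$ may be far larger than $\ov F((1-\rho)x)$, and so we
compare every error term with $g(x)$ itself.  Note that
$g(x)\ge\ov F(x)$, so that negligible quantities are $o(g(x))$.  Put
$\eps=(1-\rho)/2$ and
\[
  \Omega=\{N\le2\lambda x,\ Z\ge\eps x\}.
\]
By \eqref{eq:negl} the complement of $\Omega$ has negligible
probability.  Following \cite{FKZ}, we choose a function
$a=a(x)\to\infty$ which increases so slowly that
\begin{equation}\label{eq:ins}
  \ov F(z\pm a)\sim\ov F(z)\quad\mbox{ uniformly in }z\ge\eps x .
\end{equation}
For larger shifts we have a cruder bound.  Put $\theta=Q(x)/(\eps x)$,
so that $\theta h\to0$.  By \eqref{eq:C1}, for large $x$,
\begin{equation}\label{eq:shift}
  \ov F(z)\le Ce^{\theta y}\ov F(z+y)
  \quad\mbox{ for all }z\in[\eps x,x],\ y\ge0.
\end{equation}

The proof of the theorem takes three lemmas.  The first shows that
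large jobs arriving after time $0$ do not contribute.  By
\eqref{eq:chord} there is a constant $C_1\ge1$ such that, for all
$b\ge x_0$,
\[
  e^{\theta_bY_b}\le\Pi=\prod_{i\in\JJ}C_1e^{r\gamma_1Q(B_i)}.
\]

\begin{lemma}\label{lem:large}
  We have $\E[\ov F(Z)\Pi;\,\Omega,\,\JJ\ne\emptyset]=o(g(x))$.  Since
  $\Pi\ge1$, the same is true with $\Pi$ omitted.
\end{lemma}
\begin{proof}
  Put $\pi=C_1\E[e^{r\gamma_1Q(B_1)};B_1>h]$, so that $x\pi\to0$ by
  \eqref{eq:rare}.  Condition on $N=n\le2\lambda x$.  For any
  $J\subseteq\{1,\dots,n\}$,
  \[
    \E[\ov F(Z)\Pi;\,\JJ=J\mid N=n]
    \le\pi^{|J|}\,\E\ov F\Bigl(x-\sum_{i\le n,\,i\notin J}\widehat B_i\Bigr)
    \le\pi^{|J|}\,\E[\ov F(Z)\mid N=n].
  \]
  Summing over non-empty $J$ and averaging over $n$, we obtain the
  bound $((1+\pi)^{2\lambda x}-1)g(x)=o(g(x))$.
\end{proof}

\begin{lemma}\label{lem:up}
  We have $\Pr(B+I_B+A_h+Y_B\ge x)\le(1+o(1))g(x)$.
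\end{lemma}
\begin{proof}
  We may restrict the event to $\Omega$.  We then distinguish the
  cases $B\le h$, $B>Z-a$ and $h<B\le Z-a$.

  In the first case $h+I_h+\sum_{i=1}^N\min(B_i,rh)\ge x$.  The two
  random terms are independent, and $\E e^{I_h/h}\le\eta(0)$ because
  $\theta_h\ge1/h$ for large $x$.  By \eqref{eq:mgf} with
  $\mu\in(\rho,1)$, the probability is at most $Ce^{-(1-\mu)x/h}$,
  which is negligible.

  The second case contributes at most $\E[\ov F(Z-a);\Omega]$, which
  is equivalent to $g(x)$ by \eqref{eq:ins}.

  In the third case, condition on $B=b$ and on the input after time
  $0$; both are independent of the state found at time $0$.  We
  require $I_b+Y_b\ge Z-b\ge a$.  By Lemma~\ref{lem:I} and Markov's
  inequality, the conditional probability of this is at most
  \[
    e^{-\theta_b(Z-b)}
    \bigl(\eta(a)+\eta(0)\Pi\,\I\{\JJ\ne\emptyset\}\bigr).
  \]
  Put $s=\gamma_1/\gamma>1$.  By \eqref{eq:C1},
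  $\theta_b(Z-b)\ge s(Q(Z)-Q(b))-C$.  Hence, by \eqref{eq:int},
  \[
    \int_{(h,Z-a]}e^{-\theta_b(Z-b)}F(db)
    \le C\ov F(Z)^s\int_{(0,Z]}\ov F(b)^{-s}F(db)\le C\ov F(Z).
  \]
  So the third case contributes at most
  \[
    C\eta(a)g(x)+C\,\E[\ov F(Z)\Pi;\,\Omega,\,\JJ\ne\emptyset].
  \]
  This is $o(g(x))$ by Lemmas~\ref{lem:I} and \ref{lem:large}.
\end{proof}

The third lemma shows that little work remains at time $x$, even after
the input has been weighted by $\ov F(Z)$.

\begin{lemma}\label{lem:low}
  We have $\E[\ov F(Z);\,W(x)>a]=o(g(x))$.
\end{lemma}
\begin{proof}
  We may work on $\Omega$ and, by Lemma~\ref{lem:large}, assume that
  $\JJ=\emptyset$.  Since $W_0$ is independent of $Z$, we may also
  assume that $n_0y_0+KW_0\le a/2$.  By Lemma~\ref{lem:W}, $W(x)>a$
  then implies that
  \begin{equation}\label{eq:window}
    \sum_{i:\,t\le T_i\le x}\varphi(\widehat B_i)>a/2+v(x-t)
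    \quad\mbox{ for some }t\in(0,x].
  \end{equation}

  For $s>0$ let $S_s$ be the sum of $\varphi(\widehat B_i)$ over those
  $i\ge1$ with $x-s<T_i\le x$.  Let $j\ge1$ be the first index with
  $T_j>x-s$, and let $\FF_s$ be generated by $j$, $T_1,\dots,T_j$ and
  $B_1,\dots,B_{j-1}$.  Given $\FF_s$, the input starts afresh at time
  $T_j$.  Fix $\mu\in(\lambda\E\varphi(B_1),v)$.  By \eqref{eq:mgf},
  \begin{equation}\label{eq:cond}
    \E[e^{uS_s}\mid\FF_s]\le Ce^{u\mu s}\quad\mbox{ for }0<u\le1/h.
  \end{equation}
  The variable $Z_s=x-\sum_{i=1}^{j-1}\widehat B_i$ is
  $\FF_s$-measurable, and $Z\le Z_s\le Z+S_s$.  So
  $\E\ov F(Z_s)\le g(x)$, and by \eqref{eq:shift} we have
  $\ov F(Z)\le Ce^{\theta S_s}\ov F(Z_s)$ on $\Omega$.  Thus, for any
  event $\Xi$,
  \begin{equation}\label{eq:tilt}
    \E[\ov F(Z);\,\Omega\cap\Xi]\le Cg(x)\,
    \mathop{\rm ess\,sup}\E[e^{\theta S_s}\I_\Xi\mid\FF_s].
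  \end{equation}

  Put $L=x/Q(x)=h\log^2x$.  If \eqref{eq:window} holds with
  $x-t\ge L$, then $S_s>v(s-1)$ for some integer $s\in(L,x+1]$.  For
  each such $s$, since $\theta h\to0$ and $\mu<v$, it follows from
  \eqref{eq:cond} that
  \[
    \E[e^{\theta S_s};\,S_s>v(s-1)\mid\FF_s]
    \le Ce^{\mu s/h-(1/h-\theta)v(s-1)}\le Ce^{-c\log^2x}.
  \]
  By \eqref{eq:tilt} these events together contribute $o(g(x))$.

  Now let $\Xi$ be the event that \eqref{eq:window} holds with
  $x-t<L$, and take $s=L$.  Consider the $GI/GI/1$ queue with speed
  $v$ and job sizes $\varphi(B_i)$ which is started by the arrival at
  time $T_j$.  On $\Xi$ its workload at time $x$ exceeds $a/2$.  This
  queue is stable, so its workload is a regenerative process with
  finite mean cycle length, and its one-dimensional distributions are
  therefore tight.  Hence $\Pr(\Xi\mid\FF_L)\to0$ uniformly.  Also
  $\E[e^{2\theta S_L}\mid\FF_L]\le C$ by \eqref{eq:cond}, because
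  $\theta L=1/\eps$.  The Cauchy--Schwarz inequality and
  \eqref{eq:tilt} complete the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  The upper bound is given by \eqref{eq:upper} and
  Lemma~\ref{lem:up}.  By \eqref{eq:lower},
  \[
    \Pr(V>x)\ge\E[\ov F(Z+a);\,\Omega,\,W(x)\le a].
  \]
  The right side is equivalent to $g(x)$ by \eqref{eq:ins} and
  Lemma~\ref{lem:low}.
\end{proof}

In the standard queue the level $h$ can be removed from the statement.
The resulting formula has the same shape as that of Denisov and Shneer
\cite{DS} for first passage times and busy periods.

\begin{theorem}\label{thm:work}
  In the standard queue, under conditions {\rm(C1)} and {\rm(C2)},
  \[
    \Pr(V>x)\sim\frac{\Pr(A(x)>x)}{\lambda x}
    \quad\mbox{ as }x\to\infty.
  \]
\end{theorem}
\begin{proof}
  By Theorem~\ref{thm:main} we have to show that
  $\Pr(A(x)>x)\sim\lambda xg(x)$.  Let $0<\lambda''<\lambda<\lambda'$.
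  Given $N=n\ge1$, one of the $n$ jobs is the largest, so that
  \begin{align*}
    \Pr(A(x)>x\mid N=n)
    &\le n\,\Pr\Bigl(B\ge\max_{1\le i<n}B_i,\ B+\sum_{i=1}^{n-1}B_i>x\Bigr)\\
    &\le n\,\Pr(B+A_h+Y_B\ge x\mid N=n).
  \end{align*}
  Hence $\Pr(A(x)>x)\le(\lambda'+o(1))xg(x)$, by \eqref{eq:negl} and
  Lemma~\ref{lem:up}.

  For the lower bound, consider the $n$ disjoint events on which
  $A(x)>x$ and a specified job is the only one to exceed $h$.  Each
  has conditional probability
  \[
    \E\Bigl[\ov F\Bigl(\max\Bigl(h,x-\sum_{i=1}^{n-1}B_i\Bigr)\Bigr);\,
    \max_{1\le i<n}B_i\le h\Bigr].
  \]
  Since $h\le\eps x$ for large $x$, it follows that
  \[
    \Pr(A(x)>x)\ge\lambda''x\,\E\bigl[\ov F(Z+a);\,\Omega,\,
    \JJ=\emptyset,\,N\ge\lambda''x,\,\widehat B_N\le a\bigr].
  \]
  By \eqref{eq:ins} and Lemma~\ref{lem:large}, it remains to remove
  the last two restrictions.  The function $\E[\ov F(Z)\mid N=n]$ is
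  non-decreasing in $n$, so that
  \[
    \E[\ov F(Z);\,N<\lambda''x]\le g(x)\Pr(N<\lambda''x)=o(g(x)).
  \]
  Also, on $\Omega\cap\{N\ge1\}$ we have
  $\ov F(Z)\le C\ov F(Z+\widehat B_N)$, by \eqref{eq:shift}.  Given
  $N$, the variables $Z+\widehat B_N$ and $\widehat B_N$ are
  independent.  Thus the event $\{\widehat B_N>a\}$ contributes at
  most $Cg(x)\Pr(B_1>a)=o(g(x))$.  Finally let $\lambda'$ and
  $\lambda''$ tend to $\lambda$.
\end{proof}

\section{Reduced load equivalence}
\label{sec:rle}

The reduced load equivalence is the relation
\begin{equation}\label{eq:rle}
  \Pr(V>x)\sim\ov F((1-\rho)x)\quad\mbox{ as }x\to\infty.
\end{equation}
By Theorem~\ref{thm:main}, it holds precisely when $Z$ may be replaced
by $(1-\rho)x$ in $\E\ov F(Z)$.  Note that $\Pr(A_h\ne A(x))\to0$, by
\eqref{eq:rare} and \eqref{eq:negl}.  Hence $A_h$ obeys the same weak
limit theorems as $A(x)$.

Recall that $F$ is \emph{intermediately regularly varying} if
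\[
  \lim_{u\downarrow1}\liminf_{x\to\infty}\ov F(ux)/\ov F(x)=1.
\]
Every regularly varying distribution has this property.  For the
standard queue with Poisson arrivals, the next result is due to Zwart
and Boxma \cite{ZB} and N\'u\~nez-Queija \cite{NQ}.  Borst, van
Ooteghem and Zwart \cite{BOZ} allowed renewal arrivals and unequal
weights, for regularly varying job sizes of finite variance.  (In
their model each class has its own renewal stream; the two models
agree when there is one class or when arrivals are Poisson.)

\begin{theorem}\label{thm:irv}
  Suppose that $F$ is intermediately regularly varying with finite
  mean, and that $\E B_1^p<\infty$ for some $p>1$.  Then
  \eqref{eq:rle} holds.
\end{theorem}
\begin{proof}
  Conditions (C1) and (C2) hold by example (a) of
  Section~\ref{sec:basic}.  By the law of large numbers,
  $Z/x\to1-\rho$ in probability.  So the ratio
  $\ov F(Z)/\ov F((1-\rho)x)$ tends to one in probability.  It is
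  bounded on $\Omega$, and the result follows from
  Theorem~\ref{thm:main}.
\end{proof}

For lighter tails the fluctuations of the input matter.  We say that
$F$ is \emph{square-root insensitive} if
$\ov F(x+\sqrt x)\sim\ov F(x)$; then also
$\ov F(x+t\sqrt x)\sim\ov F(x)$ for every fixed real $t$.  The role of
this condition is known from the work of Asmussen, Kl\"uppelberg and
Sigman \cite{AKS} and of Foss and Korshunov \cite{FK} on sampling at
heavy-tailed times, and from \cite{JMZ}.  For the $M/G/1$
processor-sharing queue, Jelenkovi\'c and Mom\v{c}ilovi\'c \cite{JM}
proved \eqref{eq:rle} for a class of square-root insensitive
distributions, and showed that it fails for lighter Weibull tails.
When the variances are finite we write
\[
  \sigma^2=\lambda\mathop{\rm Var}(B_1-\rho\tau_1).
\]

\begin{theorem}\label{thm:sqrt}
  Suppose that {\rm(C1)} and {\rm(C2)} hold, that $B_1$ and $\tau_1$
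  have finite variances, and that $\sigma^2>0$.  Then the following
  are equivalent:

  {\rm(i)} $F$ is square-root insensitive;

  {\rm(ii)} the reduced load equivalence \eqref{eq:rle} holds.
\end{theorem}
\begin{proof}
  Put $z=(1-\rho)x$ and $\Delta=A_h-\rho x=z-Z$.  By the central limit
  theorem for renewal reward processes, $\Delta/\sqrt x$ converges in
  distribution to a centred normal variable $\xi$ with variance
  $\sigma^2$.

  Suppose first that (i) holds.  Then $\ov F(Z)/\ov F(z)\to1$ in
  probability, and it is enough to show that this ratio has a bounded
  second moment on $\Omega$.  For large $x$ we have
  $Q(y+\sqrt x)-Q(y)\le1$ for all $y\in[\eps x,x]$.  Together with
  \eqref{eq:shift}, this shows that on $\Omega$
  \[
    \ov F(Z)/\ov F(z)\le Ce^{u\Delta^+},
    \qquad\mbox{where }u=\min(\theta,x^{-1/2}).
  \]
  Put $X_i=\widehat B_i-\rho\tau_i$.  Since $T_N\le x$, on $\Omega$ we
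  have $\Delta\le\max_{0\le n\le2\lambda x}(X_1+\dots+X_n)$.  The
  $X_i$ have non-positive mean and bounded second moment, and
  $3uX_i\le3\theta h\le1$ for large $x$.  As $e^y\le1+y+y^2$ for
  $y\le1$, we obtain $\E e^{3uX_1}\le1+C/x$.  The maximal inequality
  for non-negative supermartingales now gives
  $\Pr(\Delta>y,\Omega)\le Ce^{-3uy}$ for all $y\ge0$.  Hence
  $\E[e^{2u\Delta^+};\Omega]\le C$, as required.

  Conversely, suppose that (ii) holds.  Take any sequence
  $x_n\to\infty$, and define
  \[
    f_n(t)=\ov F((1-\rho)x_n-t\sqrt{x_n})\big/\,\ov F((1-\rho)x_n).
  \]
  These functions are non-decreasing, and $f_n(0)=1$.  Fix $t$, and
  apply (ii) and Theorem~\ref{thm:main} at the points
  $x=x_n-t\sqrt{x_n}/(1-\rho)$.  This gives
  \[
    \E f_n(t+\xi_{n,t})\sim f_n(t)\quad\mbox{ as }n\to\infty,
  \]
  where $\xi_{n,t}$ converges in distribution to $\xi$.  The case
  $t=0$ shows that $\limsup f_n(s)\le1/\Pr(\xi>s)$ for every $s$.  By
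  Helly's theorem a subsequence of $(f_n)$ converges pointwise to a
  finite non-decreasing function $f$.  Since $\xi$ has no atoms,
  Fatou's lemma gives $\E f(t+\xi)\le f(t)$ for all $t$.  Thus $f$,
  evaluated along a random walk with increments distributed as $\xi$,
  is a non-negative supermartingale and converges almost surely.  The
  walk oscillates between $-\infty$ and $+\infty$, so $f$ is constant,
  and equal to one.  As $(x_n)$ was arbitrary, (i) follows.
\end{proof}

Examples (b) and (c) of Section~\ref{sec:basic} now give the following
corollary.

\begin{corollary}\label{cor:examples}
  Consider the standard queue with $\E\tau_1^2<\infty$.  The
  equivalence \eqref{eq:rle} holds for lognormal job sizes.  For
  $\ov F(x)=e^{-x^\beta}$, $0<\beta<1$, it holds if and only if
  $\beta<1/2$.
\end{corollary}

\section{Sojourn times for Weibull job sizes}
\label{sec:weibull}

We now evaluate $g$ for the Weibull distributions excluded by
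Corollary~\ref{cor:examples}.  As in Nagaev's theorem on large
deviations of sums \cite{N}, the answer involves finitely many
cumulants, whose number grows as $\beta$ approaches one.

Consider the standard queue with $\ov F(x)=e^{-x^\beta}$, where
$1/2\le\beta<1$.  Put $k=\lfloor1/(1-\beta)\rfloor$, and assume that
$\E\tau_1^{k+1}<\infty$.  Let $b_j$ and $d_j$ be the $j$th cumulants
of $B$ and $\tau_1$ respectively.  There is a unique polynomial
$\Lambda$ of degree at most $k$ such that $\Lambda(0)=0$ and
\begin{equation}\label{eq:Lambda}
  \sum_{j=1}^k\frac{b_js^j+d_j(-\Lambda(s))^j}{j!}=O(s^{k+1})
  \quad\mbox{ as }s\to0.
\end{equation}
It begins $\Lambda(s)=\rho s+\sigma^2s^2/2+\cdots$.  For Poisson
arrivals, $\Lambda(s)=\lambda\sum_{j=1}^ks^j\E B^j/j!$.  Put
$u_0=\beta((1-\rho)x)^{\beta-1}$.  For large $x$ the equations
\begin{equation}\label{eq:saddle}
  u=\beta y^{\beta-1},\qquad y=x(1-\Lambda'(u))
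\end{equation}
have a unique solution with $u\in[u_0/2,2u_0]$, since on that interval
they define a contraction.  This solution satisfies
$u=u_0(1+O(x^{\beta-1}))$.

\begin{theorem}\label{thm:weibull}
  Under the above assumptions, with $u$ and $y$ given by
  \eqref{eq:saddle},
  \begin{equation}\label{eq:weibull}
    \Pr(V>x)\sim\exp\bigl\{-y^\beta-x(u\Lambda'(u)-\Lambda(u))\bigr\}
    \quad\mbox{ as }x\to\infty.
  \end{equation}
\end{theorem}
\begin{proof}
  We show first that
  \begin{equation}\label{eq:exact}
    \E e^{sA_h}\sim e^{x\Lambda(s)}\quad\mbox{ uniformly in }0\le s\le2u.
  \end{equation}
  Put $m=\E e^{s\widehat B_1}$, so that $\E e^{sA_h}=\E m^N$, and let
  $\ell\ge0$ solve $m\E e^{-\ell\tau_1}=1$.  Here
  $h=x^{1-\beta}/\log^2x$.  Thus $sh\to0$, and the first $k$ moments
  of $\widehat B_1$ and $B$ differ by $O(x^{-2})$.  Hence
  \[
    \log m=\sum_{j=1}^kb_js^j/j!+O(s^{k+1}+x^{-2}).
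  \]
  Near zero the function $-\log\E e^{-\ell\tau_1}$ of $\ell\ge0$ has
  derivative at least $1/(2\lambda)$, and differs by $O(\ell^{k+1})$
  from its Taylor polynomial of degree $k$.  By \eqref{eq:Lambda},
  and since $(k+1)(1-\beta)>1$, we obtain
  \[
    \ell=\Lambda(s)+O(s^{k+1}+x^{-2})=\Lambda(s)+o(1/x).
  \]
  Let $H$ be the renewal measure, including its atom at zero, of the
  distribution $me^{-\ell t}\Pr(\tau_1\in dt)$.  Decomposing at the
  last renewal in $[0,x]$, we have
  \begin{align*}
    e^{-\ell x}\E m^N
    &=\int_{[0,x]}e^{-\ell(x-t)}\Pr(\tau_1>x-t)\,H(dt),\\
    1/m&=\int_{[0,x]}\E[e^{-\ell\tau_1};\tau_1>x-t]\,H(dt).
  \end{align*}
  The $H$-measure of unit intervals is bounded, uniformly in small
  $\ell$.  So the two right sides differ by at most
  $C\,\E[(\tau_1+1)\min(1,\ell\tau_1)]$, which tends to zero.  Since
  $m\to1$, this proves \eqref{eq:exact}.

  Now put $\Delta=A_h-x\Lambda'(u)$, so that $Z=y-\Delta$.  Let
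  $\Pr^*$ have density $e^{u\Delta}/\E e^{u\Delta}$ with respect to
  $\Pr$.  By \eqref{eq:exact}, $\E^*e^{s\Delta}\le2e^{Cs^2x}$ for
  $|s|\le u$ and large $x$.  Chernoff's bound then gives a constant
  $c_1>0$ such that the variable $\zeta=\min(\Delta^2/x,u|\Delta|)$
  satisfies
  \begin{equation}\label{eq:zeta}
    \Pr^*(\zeta>t)\le4e^{-c_1t}\quad\mbox{ for all }t\ge0.
  \end{equation}
  As $u\ge cx^{-1/2}$, the variables $\Delta/\sqrt x$ are tight under
  $\Pr^*$.

  Let $0<\eps'<\eps$.  On the event $\{|\Delta|\le\eps'x\}$, Taylor's
  formula and \eqref{eq:saddle} give
  \[
    \ov F(Z)=\exp(-y^\beta+u\Delta+R),
    \qquad0\le R\le Cx^{\beta-2}\Delta^2,
  \]
  where $C$ does not depend on $\eps'$.  Thus $R\to0$ in
  $\Pr^*$-probability.  Moreover, if $\eps'$ is small enough and $x$
  is large, then $R\le c_1\zeta/4$ on this event.  So $e^R$ has a
  bounded second moment there, by \eqref{eq:zeta}, and
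  \[
    \E[\ov F(Z);\,|\Delta|\le\eps'x]
    =e^{-y^\beta}\,\E e^{u\Delta}\;\E^*[e^R;\,|\Delta|\le\eps'x]
    \sim e^{-y^\beta}\,\E e^{u\Delta}.
  \]
  By \eqref{eq:exact} this is equivalent to the right side of
  \eqref{eq:weibull}, which is $\exp(-y^\beta+O(x^{2\beta-1}))$.  The
  event $\{\Delta>\eps'x\}$ has negligible probability by
  \eqref{eq:negl}.  On the event $\{\Delta<-\eps'x\}$ we have
  $\ov F(Z)\le\exp(-y^\beta-cx^\beta)$.  Neither event affects the
  asymptotics of $g(x)$, and the result follows from
  Theorem~\ref{thm:main}.
\end{proof}

For $\beta<2/3$ only the variance enters the correction.

\begin{corollary}\label{cor:weibull}
  Consider the standard queue with $\ov F(x)=e^{-x^\beta}$, where
  $1/2\le\beta<2/3$, and with $\E\tau_1^3<\infty$.  Then
  \[
    \Pr(V>x)\sim\ov F((1-\rho)x)\,
    \exp\Bigl\{\frac{\sigma^2\beta^2x^{2\beta-1}}
    {2(1-\rho)^{2-2\beta}}\Bigr\}.
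  \]
  In particular, for $\beta=1/2$ the ratio of the two sides of
  \eqref{eq:rle} tends to $e^{\sigma^2/(8(1-\rho))}$.
\end{corollary}
\begin{proof}
  Here $k=2$, so that $y=(1-\rho)x-\sigma^2ux$ and
  $u\Lambda'(u)-\Lambda(u)=\sigma^2u^2/2$.  Since
  $u=u_0(1+O(x^{\beta-1}))$, the exponent in \eqref{eq:weibull} equals
  $-((1-\rho)x)^\beta+\sigma^2u_0^2x/2+O(x^{3\beta-2})$.
\end{proof}

\begin{remark}
  Two boundary cases lie outside our conditions.  One is that of job
  sizes with no finite moment of order greater than one.  The other is
  that of almost exponential tails such as $\ov F(x)=e^{-x/\log x}$,
  for which \eqref{eq:C1} fails.  We do not know whether the formula
  of Theorem~\ref{thm:work} extends to them.
\end{remark}

\end{document}
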